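# Dorey's rule for all Kirillov–Reshetikhin modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every quantum affine algebra, twisted or untwisted, we determine all triples of Kirillov–Reshetikhin (KR) modules $M,N,W$ with $\operatorname{Hom}(M\otimes W,N)\neq0$. Apart from the standard fusions and a short list in types $B,C,F,G$, the answer is a single linear relation between weights in the orbits of a twisted Coxeter element.

## 1. Introduction

Call a triple $(M,N,W)$ of KR modules a **coupling** if $\operatorname{Hom}(M\otimes W,N)\ne0$. Throughout, $q$ is generic.

### 1.1. Previous results

Dorey's rule [D] describes the couplings of *fundamental* modules. Chari and Pressley [CP] determined them in classical untwisted types. Oh and Suh [OSu1] proved that in type $C_n^{(1)}$ they correspond to minimal pairs in the folded Auslander–Reiten quivers of twisted Coxeter elements of $D_{n+1}$. For the other types see [YZ, Oh, OSu2, OSc1].

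For KR modules of higher length, the strongest result I know is the "higher Dorey's rule" of Oh and Scrimshaw [OSc2]. They construct several families of couplings, case by case, in nonexceptional types. These are existence results. More recently, Cao, Fujita and Murakami [CFM] determined the pole orders of the R-matrices between KR modules. This decides when $M\otimes W$ is reducible, but not when its head is a KR module.

### 1.2. Notation

For an algebra of type $X_N^{(e)}$, let $I$ be the Dynkin diagram of $X_N$, with the involution $i\mapsto i^*$ induced by the longest Weyl group element. Let $r$ be its lacing number, so $r=1$ for every twisted algebra. Put $h=rh^\vee$, with $h^\vee$ the dual Coxeter number of $X_N$. Put $d_i=r$ for long nodes and $d_i=1$ for short nodes. The short nodes are $n$ in $B_n$, $1,\dots,n-1$ in $C_n$, $3,4$ in $F_4$, and $2$ in $G_2$.

Choose parities $\epsilon_i$ with $\epsilon_i-\epsilon_j\equiv\min(d_i,d_j)\pmod 2$ for $i\sim j$, and set
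$$\widehat I=\{(i,p)\in I\times\mathbb Z: p\equiv\epsilon_i \bmod 2\}.$$
We call $p$ the *time* of the vertex $(i,p)$.

The simple objects of the Hernandez–Leclerc category $\mathscr C^0$ are the modules $L(m)$, where $m$ is a monomial in variables $Y_{i,p}$, $(i,p)\in\widehat I$. See [KKOP2, §6], which includes the twisted types. The right dual $\mathscr D$ replaces $Y_{i,p}$ by $Y_{i^*,p+h}$.

The KR modules in $\mathscr C^0$ are the *strings*
$$[a,b]_i=L(Y_{i,a}Y_{i,a+2d_i}\cdots Y_{i,b}).$$
If there are $k$ factors, the *length* is $k$ and the *level* is $kd_i$. We also write this module as $K^i_k(c)$ with $c=(a+b)/2$, and put $V_i(c)=K^i_1(c)$. For $X=[a,b]_i$, write $m_X$ for its monomial and $b_X=b$.

It suffices to classify couplings in $\mathscr C^0$. Indeed, every KR module lies in a spectral twist of $\mathscr C^0$. If $M$ and $W$ lie in different twists, then $M\otimes W$ is simple and is not a KR module.

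A **row** is a subset $\rho(i,p)=\{(i,p+2d_is):s\in\mathbb Z\}$ of $\widehat I$. Join $\rho(i,p)$ and $\rho(j,p')$ when $i\sim j$ and $p'-p\equiv m\pmod{2m}$, where $m=\min(d_i,d_j)$. The resulting graph $\Delta$ is $I$ if $r=1$. For $B_n,C_n,F_4,G_2$ it is $A_{2n-1},D_{n+1},E_6,D_4$ respectively. Let $P$ be its weight lattice, with fundamental weights $\varpi_\rho$ and simple reflections $s_\rho$.

A row is **active at $t$** if it has a vertex of time $t$. The rows active at $t$ are pairwise non-adjacent. Let $\sigma_t$ be the product of their reflections. Define $x_t$, $t\in\mathbb Z$, by $x_0=1$ and $x_t=x_{t-1}\sigma_t$, and put
$$\omega(i,p)=x_p\varpi_{\rho(i,p)},\qquad \omega([a,b]_i)=\omega(i,b).$$
Translation by $2$ induces an automorphism $\vee$ of $\Delta$. Then $\tau=\sigma_1\sigma_2\vee$ is a twisted Coxeter element (an ordinary one if $r=1$), and
$$\omega(i,p+2)=\tau\,\omega(i,p).\tag{1.1}$$

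The **rotations** of a triple are its images under the powers of $(M,N,W)\mapsto(N,W,\mathscr DM)$. They preserve couplings, by (2.1) below. All explicit lists are understood up to a common translation of the times that places the triple in $\widehat I$.

### 1.3. Results

**Theorem 1.** *A triple of KR modules in $\mathscr C^0$ is a coupling if and only if it is a rotation of one of the following triples $(M,N,W)$.*

**(A)** *A fusion $([c+2d_i,b]_i,\ [a,b]_i,\ [a,c]_i)$ with $a\le c<b$.*

**(B)** *Three modules of the same level, divisible by $r$, such that*
$$b_M<b_N<b_W<b_M+h\qquad\text{and}\qquad \omega(N)=\omega(M)+\omega(W).$$

**(C)** *A triple in the following table.*

| Type | $(M,N,W)$ | Conditions |
|---|---|---|
| $B_n^{(1)}$ | $(V_n(0),V_{n-s}(2s-1),V_n(4s-2))$ | $1\le s<n$ |
| $C_n^{(1)}$ | $(K^i_k(0),K^{i+j}_k(j),K^j_k(i+j))$ | $i+j<n$, $k$ odd; or $i+j=n$, $k=1$ |
| $F_4^{(1)}$ | $(K^4_k(0),K^3_k(1),K^4_k(2))$, $(K^i_k(0),K^i_k(6),K^i_k(12))$ | $k$ odd, $i=3,4$ |
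| $F_4^{(1)}$ | $(V_4(0),V_2(2),V_3(3))$, $(V_3(0),V_2(1),V_4(3))$, $(V_4(0),V_1(4),V_4(8))$, $(V_4(0),V_1(10),V_3(13))$, $(V_3(0),V_1(3),V_4(13))$ | |
| $G_2^{(1)}$ | $(K^2_k(0),K^2_k(4),K^2_k(8))$ | $3\nmid k$ |
| $G_2^{(1)}$ | $(V_2(0),V_1(1),V_2(2))$, $(V_2(0),V_1(5),K^2_2(7))$, $(K^2_2(0),V_1(2),V_2(7))$ | |

**Corollary 2.** *In types $ADE^{(1)}$ and in all twisted types, a coupling that is not a rotated fusion consists of three modules of equal length. Three KR modules of equal length form a coupling if and only if the fundamental modules at their last vertices do.*

**Corollary 3.** *In type $C_n^{(1)}$ the couplings are exactly the rotations of the fusions and of the following triples:*

1. *$(K^i_k(0),K^{i+j}_k(j),K^j_k(i+j))$, with $i+j<n$ and any $k$, or with $i+j=n$ and $k=1$;*
2. *$(K^i_k(0),K^{2n+2-i-j}_k(j),K^j_k(i+j))$, with $i,j<n$, $i+j\ge n+3$ and $k$ even;*
3. *$(K^n_k(0),K^{n+1-s}_{2k}(s),K^n_k(2s))$, with $2\le s\le n$ and any $k$.*

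**What is new.** Theorem 1 gives a *necessary and sufficient* condition for *arbitrary lengths* in *every affine type*. Beyond [OSc2], it proves completeness, and it proves existence uniformly, including in the exceptional types. The couplings described in [OSu1] are the case $k=1$ of Corollary 3(1). The family in Corollary 3(2) has no counterpart for fundamental modules, and I have not found it in the literature.

Fusions, couplings given by T-systems, couplings of fundamental modules and the families of [OSc2] were known. In type $A$, individual heads can also be computed by the algorithms of [LM].

**Credit for ideas.** The degrees in §3 are the $g$-vectors defined through heads by Kashiwara and Kim [KK], taken for the seeds of Hernandez and Leclerc [HL]. Their splitting by level in §4 parallels the factorization of tropical Y-systems in [IIKKN]. Weight forms of the fusing rule occur in affine Toda theory [FKS].

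## 2. Known facts used

Two simple modules *commute* if their tensor product is simple. A simple module is *real* if it commutes with itself.

**(F1)** [KKKO] If $A,B$ are simple and one is real, then $A\otimes B$ has a simple head $A\nabla B$, isomorphic to the socle of $B\otimes A$.

Since $\operatorname{Hom}(A\otimes B,C)\cong\operatorname{Hom}(B,\mathscr DA\otimes C)$, it follows for simple $A,B,C$ with $A$ real that
$$A\nabla B\cong C\iff C\nabla\mathscr DA\cong B.\tag{2.1}$$

**(F2)** [KKOP2, §§4, 6] The module $[a,b]_i$ is real, and it is the head of $V_i(b)\otimes V_i(b-2d_i)\otimes\cdots\otimes V_i(a)$. In particular, fusions are couplings.

A **cut** is a subset $\xi\subset\widehat I$ which, for some $t$, contains all vertices of time $<t$ and none of time $>t$. Let $z^\xi_{i,p}$ be the product of the $Y_{i,s}$ with $(i,s)\in\xi\cap\rho(i,p)$ and $s\ge p$. This product may be empty.

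**(F3)** The following KR modules commute:

- (i) any two modules $L(z^\xi_{i,p})$ for the same cut;
- (ii) two strings in one row, one of which contains the other;
- (iii) $[a,b]_i$ and $[a',b']_j$, if $a'-b>h$.

Parts (i) and (ii) are cases of the commutation theorem for $i$-boxes [KKOP2, §4]. For fundamental modules, (iii) is read off from the denominator formulas (see [OSc1] and its references). It extends to strings by subadditivity of the invariant $\mathfrak d$ [KKOP1]. We also use that a tensor product of pairwise commuting real simple modules $L(m_s)$ is simple, and hence is $L(\prod m_s)$ [H2, KKOP1].

**(F4)** (T-system; [N, H1], [KKOP2, Main Theorem 1].) Let $(i,c),(i,t)$ lie in a row $\rho$, with $c<t$. Let $\nu$ be the product of the $Y_{j,s}$ with $c<s<t$ in the rows adjacent to $\rho$. Then $L(\nu)$ embeds in $[c+2d_i,t]_i\otimes[c,t-2d_i]_i$. By (F1),
$$[c,t-2d_i]_i\ \nabla\ [c+2d_i,t]_i\cong L(\nu).$$

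**(F5)** [FO, §3] For every $t$, the product $\sigma_{t+1}\cdots\sigma_{t+h}$ is a reduced expression of the longest element $w_0$ for $\Delta$. Moreover $w_0\varpi_{\rho(i,p)}=-\varpi_{\rho(i^*,p+h)}$. (Use the Q-datum given by the last vertex of time $\le t+h$ in each row.)

**(F6)** [CP, Theorem 8.2] In type $C_n^{(1)}$, the couplings of fundamental modules are the rotations of $(V_i(0),V_{i+j}(j),V_j(i+j))$ with $i+j\le n$. We use this only once, in §5.

Put $\lambda_t(i,b)=x_t^{-1}\omega(i,b)$. Thus $\lambda_b(i,b)=\varpi_{\rho(i,b)}$ and $\lambda_t=\sigma_t\lambda_{t-1}$. From (F5) we get
$$\omega(i^*,p+h)=-\omega(i,p),\tag{2.2}$$
$$\lambda_{t-1}(i,b)\text{ has coefficients}\ge0\text{ on the rows active at }t,\quad\text{for }b<t<b+h+2d_i.\tag{2.3}$$
Indeed, for $t\le b+h$ these coefficients are pairings of a fundamental weight with positive roots. After that the weight is $-\varpi_{\rho(i^*,b+h)}$, and this row is next active at $b+h+2d_i$.

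The identity $s_\rho\varpi_\rho=-\varpi_\rho+\sum_{\rho'\sim\rho}\varpi_{\rho'}$ gives
$$\omega(i,t-2d_i)+\omega(i,t)=\sum_{\rho'\sim\rho(i,t)}\omega(\text{last vertex of }\rho'\text{ before time }t).\tag{2.4}$$

## 3. Degrees

Fix a cut $\xi$. The group $G_\xi$ of Laurent monomials in the $Y_v$, $v\in\xi$, is free abelian on the $z^\xi_v$, $v\in\xi$. Let $S_\xi$ be the monoid they generate. By (F3), for $x,y\in S_\xi$ the module $L(x)$ is real and $L(x)\otimes L(y)\cong L(xy)$.

Say that a simple module $M$ has **degree** $\deg_\xi M=g\in G_\xi$ if
$$M\nabla L(x)\cong L(gx)\quad\text{for some }x\in S_\xi\text{ with }gx\in S_\xi.$$
For example, $L(x)$ has degree $x$ when $x\in S_\xi$.

**Lemma 4.** *Let $x\in S_\xi$.*

- *(a) A simple module has at most one degree. Simple modules with the same degree are isomorphic.*
- *(b) $M$ has degree $g$ if and only if $M\nabla L(x)$ has degree $gx$.*
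- *(c) If $M,M'$ commute and have degrees $g,g'$, then $M\otimes M'$ has degree $gg'$.*
- *(d) If $M$ has degree $g$, then $\mathscr D^{-1}L(x)\nabla M$ has degree $g/x$.*
- *(e) If the string $X$ is contained in $\xi$, then $\mathscr D^{-1}X$ has degree $m_X^{-1}$.*

*Proof.* For $x,y\in S_\xi$ we have $(M\nabla L(x))\nabla L(y)\cong M\nabla L(xy)$, since both are simple quotients of $M\otimes L(xy)$. So the $x$ in the definition can be replaced by any multiple in $S_\xi$. This gives uniqueness of the degree, and (b). By (2.1), $M\cong\mathscr D^{-1}L(x)\nabla L(gx)$ for all such $x$, which completes (a).

For (c), take $x$ sufficiently divisible. Then
$$M\otimes M'\otimes L(x)\twoheadrightarrow M\otimes L(g'x)\twoheadrightarrow L(gg'x).$$

For (d), (2.1) gives $(\mathscr D^{-1}L(x)\nabla M)\nabla L(x)\cong M$. Now apply (b).

For (e), let $X=[a,b]_i$. Fusion gives $L(z^\xi_{i,b+2d_i})\nabla X\cong L(z^\xi_{i,a})$. By (2.1), $\mathscr D^{-1}X\nabla L(z^\xi_{i,a})\cong L(z^\xi_{i,b+2d_i})$. ∎

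Write $\deg_t,G_t,S_t$ for the cut of all vertices of time $\le t$. In computations we write $G_t$ additively and denote $z_{i,p}$ by the **symbol** $i_p$. Its value depends on $t$. It is zero if $p>t$, but we may still carry it along formally.

The **move** is the substitution
$$i_c\longmapsto-\,i_{c+2d_i}+\sum_{\rho'\sim\rho(i,c)}(\text{symbol of the first vertex of }\rho'\text{ after time }c).\tag{3.1}$$

**Lemma 5.** *Suppose that the part of $\deg_{t-1}M$ on the rows active at $t$ is a sum of*

- *single symbols with coefficient $+1$, repetitions allowed, and*
- *at most one **pair** $-i_a+i_{a'}$ within one row, with $a<a'\le t$, such that no single symbol $i_c$ in that row has $a\le c<a'$.*

*Then $\deg_tM$ exists. It is obtained by applying the move to each of these single symbols, keeping the pair and the inactive rows unchanged.*

*Proof.* A single symbol $i_c$ with $c\ge t$ is zero at time $t-1$, and its image is zero at time $t$. We ignore such symbols. At both times the pair equals $u^{-1}$, where $u$ is the monomial of $[a,a'-2d_i]_i$.

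Active rows are pairwise non-adjacent, so we may add the vertices of time $t$ one at a time. Consider cuts $\xi$ and $\xi'=\xi\sqcup\{(i,t)\}$. Put $\rho=\rho(i,t)$, $z_c=z^\xi_{i,c}$ and $z'_c=z^{\xi'}_{i,c}$. In multiplicative notation,
$$\deg_\xi M=y\,u^{-1}\prod_{c\in C'\sqcup C''}z_c .$$
Here $y$ involves no variable of $\rho$, and $C',C''$ are multisets with $c<a$ on $C'$ and $c\ge a'$ on $C''$. If $\rho$ has no pair, take $u=1$ and $C'=\emptyset$.

Let $\nu_c\in S_\xi\cap S_{\xi'}$ be the monomial in (F4), and put $\theta_c=\nu_c/z'_{c+2d_i}$. This is the right side of (3.1). We must show that $\deg_{\xi'}M=yu^{-1}\prod\theta_c$.

Put $Q_c=\mathscr D^{-1}L(z'_{c+2d_i})$. By (F4) and (2.1),
$$L(z_c)\nabla L(z'_{c+2d_i})\cong L(\nu_c),\qquad Q_c\nabla L(\nu_c)\cong L(z_c).$$
Hence $\deg_{\xi'}L(z_c)=\theta_c$ and $\deg_\xi Q_c=z_c/\nu_c$. Define
$$Q=\bigotimes_{C'}Q_c,\qquad U=\mathscr D^{-1}L(u),\qquad Z=\bigotimes_{C''}L(z_c),\qquad \nu=\prod_{C'}\nu_c.$$
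By Lemma 4(e), $U$ has degree $u^{-1}$ for both cuts. The module $Q\otimes U$ is simple by (F3)(ii). The module $U\otimes Z$ is simple by (F3)(i) and (iii). So $Q\otimes U\otimes Z$ has a simple head
$$H\cong(Q\otimes U)\nabla Z\cong Q\nabla(U\otimes Z).$$
Apply Lemma 4(b),(c) to the first expression, and Lemma 4(c),(d) to the second. This gives
$$\deg_\xi H=\nu^{-1}u^{-1}\prod_{C'\sqcup C''} z_c,\qquad \deg_{\xi'}H=\nu^{-1}u^{-1}\prod_{C'\sqcup C''}\theta_c.$$
Write $y\nu=y_+/y_-$ with $y_\pm\in S_\xi\cap S_{\xi'}$. Then $M\nabla L(y_-)$ and $H\nabla L(y_+)$ have the same $\xi$-degree, so they are isomorphic. Lemma 4(b) for $\xi'$ now gives $\deg_{\xi'}M=y\nu\deg_{\xi'}H$, as required. ∎

## 4. The degrees of KR modules

Let $X$ be a KR module. At time $b_X$ its degree is $m_X$. By Lemma 4(e),
$$\deg_tX=m_{\mathscr DX}^{-1}\qquad(t\ge b_X+h).\tag{4.1}$$
We compute the degrees in between with Lemma 5.

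At a given time, a symbol is determined by its row $\rho$ and the level $\ell$ of its string. Denote it by $\varpi_\rho[\ell]$. This embeds $G_t$ in $\bigoplus_{\ell\ge1}P[\ell]$, a direct sum of copies of $P$. Terms of level $0$ are carried formally and have value zero.

Call $X$ **regular** if $r$ divides its level, and **irregular** otherwise.

### 4.1. Regular modules

Suppose that $i_c$ lies in a row active at $t$ and has level $\ell$ at time $t-1$. Then $t-c=2\ell$. If $r\mid\ell$, each adjacent row at a node $j$ has exactly $\ell/d_j$ vertices between $c$ and $t$. So the move is $\varpi_\rho[\ell]\mapsto(s_\rho\varpi_\rho)[\ell]$. By (2.3) and Lemma 5, a regular module $X=[a,b]_i$ of level $\ell$ has
$$\deg_tX=\lambda_t(i,b)[\ell]\qquad(b\le t\le b+h).\tag{4.2}$$

For the rest of §4, let $X$ be irregular, at a short node and of length $k$ with $r\nmid k$. Translate so that $b_X=0$.

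### 4.2. Types $B_n$ and $C_n$

Here $k$ is odd. Put
$$E_t(j,b)=\lambda_t(j,b)[k+1]+\lambda_t(j,b-2)[k-1].$$
By (1.1), every linear relation among the $\omega(j,b)$ also holds among the $E_t(j,b)$.

Let $j_0$ and $j_1$ be the adjacent short and long nodes, respectively. Suppose $\deg_{t-1}X=\mu[k]+e$, where $\mu$ is supported on the short rows and $e$ has levels $k\pm1$. Assume that $e$ has nonnegative coefficients on the active rows. Lemma 5 gives two rules.

**(R1)** Suppose $\mu$ is nonnegative on the active rows. Then $\mu$ is reflected in those rows, as a weight of the short subdiagram. The term $e$ becomes $\sigma_te+\kappa E_t(j_1,t-1)$. Here $\kappa$ is the coefficient of $\varpi_{j_0}$ in $\mu$ if $j_0$ is active, and $\kappa=0$ otherwise.

Indeed, moving $\varpi_{j_0}[k]$ produces $k$ vertices at the node $j_1$. Of these, $(k+1)/2$ lie in the row of $(j_1,t-1)$ and $(k-1)/2$ lie in the row of $(j_1,t-3)$.

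**(R2)** Suppose $\mu=-\varpi_j$ with $j$ active, and the part of $e$ in that row is $\varpi_j[k-1]$. Then $\mu$ becomes $\varpi_j$, and $e$ becomes $\sigma_te-E_t(j,t)$.

Indeed, $-\varpi_j[k]+\varpi_j[k-1]$ is a pair, and at time $t$ it reads $-\varpi_j[k+1]+\varpi_j[k]$.

We also use an elementary observation. Start with $\varpi_\rho$ and follow a path from $\rho$ in the tree $\Delta$. Suppose the rows of the path are reflected in order, each before its predecessor is reflected again. Then each later row has coefficient $0$ until its predecessor is reflected, and coefficient $1$ immediately afterwards.

**Type $B_n$.** Here $h=4n-2$. Set $\omega(0,\cdot)=0$. We claim that for $0\le t<h$,
$$\deg_tX=\begin{cases}-\varpi_n[k]+E_t(n-s,2s-1),&t=4s-2,\ 4s-1,\\ \phantom{-}\varpi_n[k]-E_t(s,2n+2s-1),&t=4s,\ 4s+1.\end{cases}\tag{4.3}$$

By (2.4) and induction on $j$, the sum $\sum_{v=0}^{j-1}\omega(1,b-2j+2+4v)$ equals $\omega(j,b)$ for $j<n$, and equals $\omega(n,b+1)$ for $j=n$. Hence
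$$\omega(n-s,2s-1)-\omega(n,4s)=-\omega(s,2n+2s-1),$$
$$\omega(n-1,4s+1)-\omega(s,2n+2s-1)=\omega(n-s-1,2s+1).$$

In $\lambda_t(n-s,b)$, the rows on the path to $n$ are reflected at times $b+4,b+6,\dots,b+2s+2$. So the part of $E_{4s-1}(n-s,2s-1)$ in row $n$ is $\varpi_n[k-1]$.

Now (4.3) follows by induction on $t$. At $t=4s$ use (R2) and the first identity. At all other times use (R1), together with the second identity at $t=4s+2$. The required nonnegativity follows from (2.3), since $-E_t(s,b)=E_t(s,b-h)$.

**Type $C_n$.** Here $h=2n+2$. Put $\delta_x=\omega(n,x+n)$. By (2.2), and by (2.4) with descending induction on $j$,
$$\delta_{x+h}=-\delta_x,\qquad \omega(j,b)=\delta_{b-j}-\delta_{b+j}\quad(j<n).\tag{4.4}$$

Let $\mu_t(j,b)$ be the analogue of $\lambda_t(j,b)$ for the short subdiagram $A_{n-1}$. For $X$ at the node $i$, we claim that
$$\deg_tX=\begin{cases}\mu_t(i,0)[k],&0\le t\le n-i,\\ \mu_t(i,0)[k]+E_t(n,n-i),&n-i<t\le n+1,\\ \mu_t(n-i,n+2)[k]-E_t(n,n+i+2),&n+2\le t\le n+i+2,\\ \mu_t(n-i,n+2)[k],&n+i+2<t\le h.\end{cases}\tag{4.5}$$

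By (F5) for $A_{n-1}$, we have $\mu_{b+n}(j,b)=\mu_{b+n+1}(j,b)=-\varpi_{n-j}$. The simple root $\alpha_{n-1}$ has coefficient $1$ in $\varpi_j+\varpi_{n-j}$. So, by (2.3), on the way from $\varpi_j$ to $-\varpi_{n-j}$ the row $n-1$ is reflected with nonzero coefficient exactly once. This happens at time $b+n+1-j$, with coefficient $1$.

Thus (R1) gives the first two lines of (4.5). It also leads from the value at $t=n+2$ to the rest of the last two lines. Nonnegativity again follows from (2.2) and (2.3).

It remains to check the step $t=n+2$. In $\lambda_t(n,b)$, the rows on the path to $n-i$ are reflected at times $b+4,b+5,\dots,b+3+i$. So the part of $E_{n+1}(n,n-i)$ in row $n-i$ is $\varpi_{n-i}[k-1]$, and (R2) applies. Finally, (4.4) gives
$$\omega(n,n-i)-\omega(n-i,n+2)=-\omega(n,n+i+2).$$
This proves (4.5).

### 4.3. Type $F_4$

The moves are
$$1_p\mapsto-1_{p+4}+2_{p+2},\qquad 2_p\mapsto-2_{p+4}+1_{p+2}+3_{p+1},$$
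$$3_p\mapsto-3_{p+2}+2_{p+1}+2_{p+3}+4_{p+1},\qquad 4_p\mapsto-4_{p+2}+3_{p+1}.$$
At time $t$ the active symbols are the $j_p$ with $p\equiv t\pmod{2d_j}$.

The table gives $\deg_tX$ for $k=1$. Each line follows from the previous one by Lemma 5. Brackets mark a pair that is kept at the next step. For general odd $k$, subtract $2(k-1)$ from every subscript. This preserves rows, so the same computation applies.

| $t$ | node 4 | node 3 |
|---|---|---|
| 0, 1 | $4_0$ | $3_0$ |
| 2 | $3_1-4_2$ | $2_1+2_3-3_2+4_1$ |
| 3 | $2_2+2_4-3_3$ | $1_5+2_1-2_7+3_4-4_3$ |
| 4 | $1_6+2_2-2_8+[-3_3+3_5]$ | $1_5+2_1+2_5-3_6+[-4_3+4_5]$ |
| 5 | $1_6+2_2-2_8-3_3+3_5$ | $1_3+1_7-1_9-2_5+2_7-2_9+3_2-4_3+4_5$ |
| 6 | $1_4-1_{10}-2_6+3_5$ | $1_3+1_7-1_9+2_3+2_7-2_9-3_4+4_5$ |
| 7 | $1_4-1_{10}+2_8-3_7+4_6$ | $1_5-1_7-1_{11}+2_5-2_7-2_{11}+3_6+3_8-4_7$ |
| 8 | $-1_8+2_6-2_{12}+3_9-4_8$ | $1_5-1_7-1_{11}+2_5+2\cdot2_9-3_8-3_{10}+4_9$ |
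| 9 | $-1_8+2_6+2_{10}-3_{11}+[-4_8+4_{10}]$ | $-1_9+1_{11}+2_7-2_9-2\cdot2_{13}+3_6+[-3_8+3_{10}]+3_{10}-4_{11}$ |
| 10 | $1_{12}-2_{10}-2_{14}+3_7-4_8+4_{10}$ | $-1_9+1_{11}+2\cdot2_7+2_{11}-2_{13}-2\cdot3_8+3_{10}-3_{12}+4_7$ |
| 11 | $1_{12}+2_8-2_{14}-3_9+4_{10}$ | $1_9+1_{13}-1_{15}-2\cdot2_{11}-2_{15}+3_8+3_{10}-4_9$ |
| 12 | $1_{10}-1_{16}-2_{12}+3_{11}-4_{12}$ | $1_9+1_{13}-1_{15}+2_9+2_{13}-2_{15}-3_{10}-3_{12}+4_{11}$ |
| 13 | $1_{10}-1_{16}+2_{14}-3_{13}$ | $1_{11}-1_{13}-1_{17}+2_{11}-2_{13}-2_{17}+3_{14}-4_{13}$ |
| 14 | $-1_{14}+2_{12}-2_{18}+[-3_{13}+3_{15}]$ | $1_{11}-1_{13}-1_{17}+2_{11}-2_{13}+2_{15}-3_{16}+[-4_{13}+4_{15}]$ |
| 15 | $-1_{14}+2_{12}-2_{18}-3_{13}+3_{15}$ | $-1_{15}-2_{15}-2_{19}+3_{12}-4_{13}+4_{15}$ |
| 16 | $-2_{16}-2_{18}+3_{15}$ | $-1_{15}+2_{13}-2_{19}-3_{14}+4_{15}$ |
| 17 | $-3_{17}+4_{16}$ | $-2_{17}-2_{19}+3_{16}-4_{17}$ |
| 18 | $-4_{18}$ | $-3_{18}$ |

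In line $t$, the printed symbol $j_p$ has level $k-1$ if $p>t$. It has level $k$ if $j\in\{3,4\}$ and $p\in\{t-1,t\}$. Otherwise it has level $k+1$.

### 4.4. Type $G_2$

The moves are
$$1_p\mapsto-1_{p+6}+2_{p+1},\qquad 2_p\mapsto-2_{p+2}+1_{p+1}+1_{p+3}+1_{p+5}.$$
The table gives $\deg_tX$ for $k=1,2$. For $k=3u+1$ or $3u+2$, subtract $6u$ from every subscript.

| $t$ | $T_1(t)$ ($k=1$) | $T_2(t)$ ($k=2$) |
|---|---|---|
| 0, 1 | $2_0$ | $2_{-2}$ |
| 2 | $1_1+1_3+1_5-2_2$ | $1_{-1}+1_1+1_3-2_0$ |
| 3, 4 | $1_1+1_5-1_9+[-2_2+2_4]$ | $1_{-1}+1_1-1_9+[-2_0+2_4]$ |
| 5 | $1_1-1_9-1_{11}+[-2_2+2_4]+2_6$ | $1_1-1_5-1_9+2_4$ |
| 6 | $1_1+1_7-2_2+2_4-2_8$ | $1_1+1_7-2_6$ |
| 7 | $-1_7-1_{13}+2_4$ | $-1_7-1_{13}+2_2+[-2_6+2_8]$ |
| 8 | $1_5+1_9-1_{13}-2_6$ | $1_3+1_5-1_{13}-2_4-2_6+2_8$ |
| 9, 10 | $1_5-1_{13}-1_{15}+[-2_6+2_{10}]$ | $1_5-1_9-1_{13}+[-2_6+2_8]$ |
| 11 | $-1_{11}-1_{13}-1_{15}+2_{10}$ | $-1_9-1_{11}-1_{13}+2_8$ |
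| 12 | $-2_{12}$ | $-2_{10}$ |

As a check, the last lines of both tables agree with (4.1).

### 4.5. Two consequences

Call a Laurent monomial $\ne1$ *right-negative* if all its variables of latest time have negative exponents.

**Lemma 6.** *Let $X=[a,b]_i$ and $t\ge b$. Then $\deg_tX$ exists.*

- *(a) It equals $m_X$ if $t<b+2d_i$, and it is right-negative otherwise.*
- *(b) Suppose $X$ is irregular of length $k$, $u=\lfloor k/r\rfloor$, and $t<b+h$. Then $\deg_tX$ lies in the levels from $ru$ to $ru+r$. Its part in the levels not divisible by $r$ is nonzero.*

*Proof.* Existence and (b) are read off from (4.1)–(4.5) and the tables.

For $t\ge b+h$, part (a) is (4.1). All earlier degrees were obtained by Lemma 5. A step at time $t$ that moves a nonzero symbol introduces variables of time $t$, all with negative exponents. Any other step leaves the Laurent monomial unchanged. The first step of the former kind is at $b+2d_i$. ∎

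## 5. Proof of Theorem 1

Suppose $b_M,b_N\le t=b_W$. Then $m_W\in S_t$. By Lemma 4(a),(b), the triple $(M,N,W)$ is a coupling if and only if
$$\deg_tN=m_W\cdot\deg_tM.\tag{5.1}$$

**Proposition 7.** *A coupling that is not a rotated fusion satisfies $b_M<b_N<b_W<b_M+h$.*

*Proof.* First, a coupling with $m_N=m_Mm_W$ is a fusion. Indeed, $M$ and $W$ are then adjacent strings in one row. If $M$ were the earlier one, (5.1) would give $\deg_tM=m_M$ with $t\ge b_M+2d_i$. This contradicts Lemma 6(a).

Now let the coupling not be a rotated fusion. Define $X_s$, $s\in\mathbb Z$, by $(X_0,X_1,X_2)=(M,N,W)$ and $X_{s+3}=\mathscr DX_s$. Any three consecutive terms form a coupling. Put $b_s=b_{X_s}$, so that $b_{s+3}=b_s+h$. We claim that
$$b_s\ge\max(b_{s-1},b_{s-2})\implies b_{s+1}>b_s.\tag{5.2}$$

After rotating, we may take $s=2$. If (5.2) fails, then $b_M+h\le t=b_W$. By (4.1) and (5.1),
$$\deg_tN=m_W/m_{\mathscr DM}.$$
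If this equals $m_N$, then $(N,W,\mathscr DM)$ is a fusion, which is excluded.

Otherwise it is right-negative, by Lemma 6(a). So $\mathscr DM$ ends at the same vertex as $W$ and is longer. Write $m_{\mathscr DM}=m_Xm_W$ with $X$ a string. By Lemma 4(a),(e), $N\cong\mathscr D^{-1}X$. Then $(W,\mathscr DM,\mathscr DN)$ is a fusion, which is also excluded. This proves (5.2).

Since $b_s\to-\infty$ as $s\to-\infty$, the hypothesis of (5.2) holds for some $s$. By induction, the sequence increases strictly from that index on. By periodicity, it increases strictly everywhere. ∎

It remains to solve (5.1) under these inequalities. They persist under rotation, so we may choose a convenient rotation. We normalize $b_M=0$, so that $0<b_N<t<h$.

### All three modules regular

By (4.2), each of the three degrees is a nonzero weight placed in a single level. So (5.1) holds exactly when the levels coincide and the weights add up. Applying $x_t$, the latter condition becomes $\omega(N)=\omega(M)+\omega(W)$. This is case (B). It completes the proof when $r=1$.

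### Some module irregular

By Lemma 6(b) and (5.1), at least two of the modules are irregular, and all irregular ones have the same $u$. For $r=2$, they therefore have the same odd length $k$. Rotate so that $M$ and $W$ are irregular.

If $N$ is regular, the right side of (5.1) must lie in a single level, divisible by $r$. We go through the four types.

**Type $B_n$.** In level $k$, each irregular module contributes $\pm\varpi_n$. So $N$ is regular, and $M$ contributes $-\varpi_n$. Since $t$ is even, (4.3) gives $t=4s-2$ with $1\le s<n$.

Now (5.1) reads $\deg_tN=E_t(n-s,2s-1)$. This lies in a single level only if $k=1$. In that case it is the degree of $V_{n-s}(2s-1)$.

**Type $C_n$.** Let $M,W$ lie at the nodes $i,j$.

Suppose $N$ is regular. The level-$k$ part $\mu_t(i',b)$ of (4.5) must equal $-\varpi_j$. This is antidominant, so $j=n-i'$ and $t-b\equiv n\pmod 2$. If $t-b<n$, the step at time $t+2$ would contradict (2.3) for $A_{n-1}$. Hence $t-b=n$. Since $t<h$, we get $t=n$ and $j=n-i$.

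Then $\deg_tN=E_t(n,n-i)$. This holds exactly when $k=1$ and $N=V_n(n-i)$.

Suppose $N$ is irregular. By (4.5), the components of (5.1) in levels $k$ and $k+1$ are equations that do not depend on $k$. The equation in level $k-1$ follows from the one in level $k+1$, by (1.1). So, for fixed last vertices, (5.1) holds for an odd $k$ if and only if it holds for $k=1$. By (F6), the solutions are the rotations of the listed triples with $i+j<n$.

**Type $F_4$.** In the table, the level-$k$ part always has one of the forms
$$\pm j_t,\qquad\pm j_{t-1},\qquad -j_t+j'_{t-1}\qquad(\{j,j'\}=\{3,4\}).\tag{5.3}$$
For $0<t<18$, the form $-j_t$ occurs exactly at $t=3,8,13$. The last form occurs exactly at $t=2,7,12,17$. The module $W$ contributes a symbol $j_t$.

Suppose $N$ is regular. Then $t\in\{3,8,13\}$. In all six cases the remaining terms involve both levels $k-1$ and $k+1$, so $k=1$. After dropping the zero symbols, the right side of (5.1) is:

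| $M$ | $t=3$ | $t=8$ | $t=13$ |
|---|---|---|---|
| $V_4(0)$ | $2_2$ | $-1_8+2_6$ | $1_{10}$ |
| $V_3(0)$ | $2_1$ | $1_5-1_7+2_5$ | $1_{11}-1_{13}+2_{11}-2_{13}$ |

The first line gives the degrees of $V_2(2)$, $V_1(4)$ and $V_1(10)$. The second gives those of $V_2(1)$, $V_1(3)\otimes V_1(5)$ and $V_1(3)$. For the last entry, the steps at times $7,9,10,11,12,13$ are
$$1_3\to-1_7+2_5\to-2_9+3_6\to2_7-3_8+4_7\to1_9-2_{11}+3_8-4_9$$
$$\to1_9+2_9-3_{10}\to1_{11}-1_{13}+2_{11}-2_{13}.$$
The module $V_1(3)\otimes V_1(5)$ is simple by (F3)(i), and it is not a KR module. The other five cases are those listed in (C).

Suppose $N$ is irregular. Two of the three modules lie at the same node $i$. Rotate so that they are $M$ and $W$; then $t$ is even. Adding $i_t$ to an expression (5.3) gives another such expression only if the first is $-i_t+i'_{t-1}$. Hence $t=2$ or $t=12$.

For $t=2$ and $i=4$, the right side of (5.1) is $3_1$. This gives $(K^4_k(0),K^3_k(1),K^4_k(2))$. For $t=2$ and $i=3$, it is $2_1+2_3+4_1$. This lies in $S_t$ and is not a string, so there is no coupling.

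For $t=12$, in either column, line 12 plus $i_{12}$ equals line 6 translated by $6$. This gives $(K^i_k(0),K^i_k(6),K^i_k(12))$ for $i=3,4$.

**Type $G_2$.** Here $t$ is even. The parts of levels $3u+1$ and $3u+2$ are given by the coefficients of the printed symbols $2_t$ and $2_{t-2}$:

| $t$ | 2 | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|
| $T_1$ | $(-1,0)$ | $(1,-1)$ | $(0,1)$ | $(0,-1)$ | $(1,0)$ |
| $T_2$ | $(0,-1)$ | $(1,0)$ | $(-1,0)$ | $(1,-1)$ | $(0,1)$ |

The module $W$ contributes $(1,0)$ or $(0,1)$.

If $N$ is regular, the two vectors must cancel. The four possibilities are
$$T_1(2)+2_2=1_1+1_3+1_5,\qquad T_1(8)+2_6=1_5+1_9-1_{13},$$
$$T_2(6)+2_6=1_1+1_7,\qquad T_2(2)+2_0=1_{-1}+1_1+1_3.$$
Each involves both levels $3u$ and $3u+3$, so $u=0$. The values are then the elements $Y_{1,1}$, $Y_{1,5}$, $Y_{1,1}$ and $Y_{1,-1}Y_{1,1}$ of $S_t$. The last is not a string. The first three give the last line of (C).

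If $N$ is irregular, the sum of the two vectors must occur in the small table at the earlier time $t-b_N$. This leaves only two cases: $T_1(8)+2_8$ compared with $T_1(4)$, and $T_2(8)+2_6$ compared with $T_2(4)$. In each case the first expression equals the second translated by $4$. This gives $(K^2_k(0),K^2_k(4),K^2_k(8))$ for all $k$ with $3\nmid k$.

In every case we have found exactly the solutions of (5.1), which is both necessary and sufficient. Together with (F2), this proves Theorem 1. ∎

## 6. Proofs of the corollaries

*Corollary 2.* When $r=1$, only (A) and (B) occur. A rotated fusion never has three equal lengths. For equal lengths, the condition in (B) depends only on the last vertices. ∎

*Corollary 3.* We must solve (B) in type $C_n$. By (4.4), any $n+1$ consecutive $\delta_x$ span $P$, so they form a basis. Each sum of two distinct basis vectors, with arbitrary signs, can be written as $\delta_x-\delta_{x+2l}$ with $1\le l\le n$. Here $l$ is unique, and $x$ is unique modulo $2h$. By (4.4), such a sum is a value of $\omega$ exactly when $l<n$.

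Counting coordinates modulo $2$ shows that either none or two of the three modules lie at the node $n$.

Suppose two do. Rotate so that $M$ and $W$ end at $(n,0)$ and $(n,2s)$, with $1\le s\le n$. Then
$$\omega(M)+\omega(W)=\delta_{2s-n}-\delta_{n+2}.$$
This is a value of $\omega$ exactly when $s\ge2$, namely $\omega(n+1-s,s+1)$. Passing from last vertices to centres gives family (3).

Suppose none does. Then the common length is even. Let $M$ and $W$ end at $(i,0)$ and $(j,t)$. Two terms of $\delta_{-i}-\delta_i+\delta_{t-j}-\delta_{t+j}$ must cancel. Since $0<t<h$, this means $t=i+j$ or $t=h-|i-j|$.

For $t=i+j$ the sum is $\delta_{-i}-\delta_{i+2j}$. It equals $\omega(i+j,j)$ if $i+j<n$, and $\omega(2n+2-i-j,j)$ if $i+j\ge n+3$. It is not a value of $\omega$ if $n\le i+j\le n+2$. This gives families (1) and (2) for even $k$.

For $t=h-|i-j|$, the modules $M$ and $W$ are the outer terms of a rotation of family (1). Since $N=M\nabla W$ is determined by them, nothing new arises. Adding the triples of (C) completes the list. ∎
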